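\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kc}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\ev}{{\overline{0}}}
\newcommand{\od}{{\overline{1}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
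\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Harish-Chandra modules for map superalgebras]
{Harish-Chandra modules for map superalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Calixto, Futorny and
Rocha on basic classical map superalgebras: simple Harish-Chandra modules are
parabolically induced from bounded cuspidal modules, and bounded cuspidal
modules are evaluation modules. The second assertion is obtained for all
simple bounded modules when the even part is semisimple. We also give a short
proof that simple bounded modules over affine Kac-Moody Lie superalgebras of
type I are quotients of Kac modules.
\end{abstract}

\subjclass[2020]{17B10, 17B65}
\keywords{map superalgebras, weight modules, Harish-Chandra modules}

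\maketitle
\tableofcontents

\section*{Introduction}

Many infinite-dimensional Lie superalgebras consist of functions with values
in a finite-dimensional one. If $\g$ is a Lie superalgebra and $A$ is a
commutative associative unital algebra, then $\cG=\g\otimes A$, with bracket
$[x\otimes a,y\otimes b]=[x,y]\otimes ab$, is called a \emph{map
superalgebra}. Current and loop superalgebras are the basic examples. This
paper concerns the simple \emph{Harish-Chandra} $\cG$-modules, meaning the
simple weight modules with finite multiplicities.

For reductive Lie algebras, such modules were reduced to cuspidal ones by
Fernando \cite{Fer90} and classified by Mathieu \cite{Mat00}. Dimitrov,
Mathieu and Penkov \cite{DMP00} extended the reduction to finite-dimensional
Lie superalgebras. For map Lie algebras, Britten, Lau and Lemire \cite{BLL15}
showed that simple bounded modules are evaluation modules, and Lau
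\cite{Lau18} proved a parabolic induction theorem. Both results enter the
recent work of Huang and Luo \cite{HL26} on affine Lie algebras. For basic
classical map superalgebras, the finite-dimensional simple modules were
described by Savage \cite{Sav14}, and the simple Harish-Chandra modules by
Calixto, Futorny and Rocha \cite[Theorem 0.1]{CFR21}. We prove their theorem
in the following form.

\begin{theorem}\label{thm:main}
Let $\g$ be a basic classical Lie superalgebra over an algebraically closed
field $\kc$ of characteristic zero, and let $\cG=\g\otimes A$.
\begin{itemize}
\item[(i)] For each simple Harish-Chandra $\cG$-module $V$ there are a
triangular decomposition $\cG=\cG_l^-\oplus\cG_l^0\oplus\cG_l^+$ and a simple
bounded cuspidal $\cG_l^0$-module $W$ such that $V$ is isomorphic to the
parabolically induced module $L_l(W)$.
\item[(ii)] When $\g_\ev$ is semisimple, all simple bounded $\cG$-modules are
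evaluation modules. Moreover, $\g_\ev$ is semisimple whenever $\cG$ has a
cuspidal Harish-Chandra module.
\end{itemize}
\end{theorem}

This is slightly more than is stated in \cite{CFR21}, where $\kc$ is
uncountable, $A$ is finitely generated, and the bounded modules in (ii) are
cuspidal. Besides elementary algebra, our proof uses only the
Poincar\'e--Birkhoff--Witt (PBW) theorem, Farkas' lemma, and the description
of $\g$ recalled in Section~\ref{sec:prelim}. It is simpler than the earlier
proofs in three places.

First, the proof of (i) in \cite{CFR21} builds the parabolic subalgebra from
the shadow of $V$. It needs the $\mathfrak{sl}_2$-theory of root strings, the
argument of \cite[Theorem 3.6]{DMP00}, and the classification of good Levi
subalgebras. For Lie algebras, \cite{Lau18} needs root strings and Fernando's
theorem that the locally finite elements form a subalgebra. We take a smallest
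Levi factor from which $V$ is induced. The inducing module is then cuspidal
for formal reasons, and Farkas' lemma shows that its multiplicities are
periodic. From \cite{Fer90,DMP00} we keep the idea of comparing the support
with the cone of injective roots.

Second, the main step in (ii) is to show that $\g\otimes N$ acts trivially
when $N$ is a square-zero ideal. This is done by $\mathfrak{sl}_2$
computations in \cite[Proposition 4.4]{BLL15}, which are quoted in
\cite{CFR21}. We replace the computations by the classical fact that
derivations preserve the nilradical of a commutative algebra in characteristic
zero.

Third, we observe that simple Harish-Chandra $\g$-modules have no odd
endomorphisms. This removes the irreducible tensor products of
\cite[Section 2]{CFR21}. It also removes the claim, used in the proof of
\cite[Theorem 4.4]{CFR21}, that at most one tensor factor of a bounded
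cuspidal module is infinite-dimensional. That claim fails for $D(2,1;a)$; see
Example~\ref{ex:three}.

A lemma used for Theorem~\ref{thm:main}, together with a dimension count, also
gives a short proof of the affine reduction in \cite[Lemma 5.3]{CFR21}.

\begin{theorem}\label{thm:affine}
Let $\g$ be of type I and let $V$ be a simple bounded module over the affine
Kac-Moody Lie superalgebra $\gh$. Then $S=V^{\gh_1}$ is a simple bounded
$\gh_0$-module, and $V$ is the quotient $L(S)$ of the Kac module of $S$. In
particular, $V\mapsto V^{\gh_1}$ is injective on isomorphism classes.
\end{theorem}

In \cite[Theorem 0.2]{CFR21} this correspondence is stated to be a bijection
onto the simple bounded $\gh_0$-modules. We do not prove surjectivity, which
is false in general; see Example~\ref{ex:kac}.

Section~\ref{sec:prelim} contains the notation and three general lemmas.
Section~\ref{sec:tensor} decomposes simple modules over $\g^{\oplus r}$. Parts
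(i) and (ii) of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:parabolic} and~\ref{sec:bounded}, and
Theorem~\ref{thm:affine} in Section~\ref{sec:affine}. No proof depends on the
remarks or examples.

\section{Preliminaries}\label{sec:prelim}

Modules, submodules and ideals of Lie superalgebras are $\Z_2$-graded, and
``homogeneous'' refers to this grading. Homomorphisms of modules may be odd,
with the sign rule $\varphi(xv)=(-1)^{|x||\varphi|}x\varphi(v)$. We write
$V^{\fb}$ for the space of vectors of $V$ killed by a subalgebra $\fb$.

We use the following facts about a basic classical Lie superalgebra $\g$; see
\cite[Chapter 2]{Kac77}. It is finite-dimensional and simple, so it is perfect
and has zero center. Its even part is reductive, and for a Cartan subalgebra
$\h$ of $\g_\ev$ we have $\g=\h\oplus\bigoplus_{\alpha\in\Delta}\g^\alpha$
with $\Delta\subset\h^*\setminus\{0\}$. Finally, $\g$ is of one of two types.
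\begin{itemize}
\item[(I)] There is a $\Z$-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with
$\g_\ev=\g_0$ and $\g_\od=\g_{-1}\oplus\g_1$. This covers $A(m,n)$, including
$m=n$, and $C(n)$. We also place the simple Lie algebras here.
\item[(II)] The algebra $\g_\ev$ has a summand $\mathfrak{sp}_{2n}$, $n\geq1$,
over which $\g_\od$ is a sum of copies of the standard module. This covers
$B(m,n)$, $D(m,n)$, $D(2,1;a)$, $F(4)$ and $G(3)$.
\end{itemize}
Put $\cQ=\Z\Delta$, and let $U^0$ be the centralizer of $\h$ in $U(\g)$.

We identify $\g$ with $\g\otimes1\subseteq\cG$. A module $V$ over a subalgebra
containing $\h$ is a \emph{weight module} if it is the sum of its
$\h$-eigenspaces $V^\lambda$, and then
$\Supp V=\{\lambda\in\h^*\mid V^\lambda\neq0\}$. A weight module is
\emph{Harish-Chandra} if all $V^\lambda$ are finite-dimensional, and
\emph{bounded} if $\sup_\lambda\dim V^\lambda<\infty$.

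\begin{lemma}\label{lem:simple}
Let $V$ be a simple module over a Lie superalgebra $\fa$.
\begin{enumerate}
\item An ideal of $\fa$ that kills a nonzero vector of $V$ kills $V$.
\item If $x\in\fa_\ev$ is $\ad$-nilpotent and $c\in\kc$, then $x-c$ is either
injective or locally nilpotent on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors killed by an ideal form a submodule. So do the vectors killed by
some power of $x-c$, because
$(x-c)^ny=\sum_j\binom nj\bigl((\ad x)^jy\bigr)(x-c)^{n-j}$ for $y\in\fa$.
\end{proof}

The next proof is a condensed form of that of \cite[Proposition 4.3]{BLL15}.

\begin{lemma}\label{lem:cofinite}
For a simple Harish-Chandra $\cG$-module $V$, the set
$\Ann_AV=\{a\in A\mid(\g\otimes a)V=0\}$ is an ideal of finite codimension in
$A$.
\end{lemma}

\begin{proof}
Take a weight vector $v\neq0$ and put $E=\kc v+\cG v$. The spaces $E$ and
$\cG E$ lie in a finite sum of weight spaces, so they are finite-dimensional.
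Hence the kernel $J$ of the action map $A\to\Hom_\kc(\g\otimes E,\cG E)$ has
finite codimension. The ideal $\g\otimes JA=[\g\otimes J,\cG]$ kills $v$, and
therefore kills $V$. Thus $JA\subseteq\Ann_AV\subseteq J\subseteq JA$.
\end{proof}

Let $\fa=\fa^-\oplus\fa^0\oplus\fa^+$ be a $\Z$-graded Lie superalgebra, split
according to the sign of the degree. Given an $\fa^0$-module $W$, let $\fa^+$
act on it by zero and put
\[
M(W)=U(\fa)\otimes_{U(\fa^0\oplus\fa^+)}W=W\oplus\fa^-M(W).
\]
Let $L(W)$ be the quotient of $M(W)$ by the largest submodule contained in
$\fa^-M(W)$. We state a standard argument in a form that does not mention
weights, since we shall apply it to three different gradings.

\begin{lemma}\label{lem:top}
Let $V$ be a simple $\fa$-module with $V^{\fa^+}\neq0$ and $\fa^-V\neq V$.
Then $W=V^{\fa^+}$ is a simple $\fa^0$-module and $V\cong L(W)$. The two
hypotheses hold if $(\fa^+)^nV=(\fa^-)^nV=0$ for some $n$.
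\end{lemma}

\begin{proof}
For any nonzero $\fa^0$-submodule $W'\subseteq W$, the PBW theorem gives
$V=U(\fa^-)W'=W'+\fa^-V$. As $\fa^-V\neq V$, the submodule $W\cap\fa^-V$ must
be zero. Hence $V=W\oplus\fa^-V$, and every such $W'$ equals $W$. It also
follows that the kernel of the natural surjection $M(W)\to V$ lies in
$\fa^-M(W)$. This kernel is a maximal submodule, so $V\cong L(W)$. The last
assertion is clear.
\end{proof}

\section{Tensor product decomposition}\label{sec:tensor}

We show that Schur's lemma for $\g$ takes the same form as for a Lie algebra.
After that, the argument of \cite[Lemma 3.3 and Proposition 3.4]{BLL15}
decomposes simple modules over $\g^{\oplus r}$. In type I we pass to
$\g_1$-invariants, as in \cite{CM21}.

\begin{lemma}\label{lem:schur}
If $S$ is a simple Harish-Chandra $\g$-module, then $\End_\g S=\kc$.
\end{lemma}

\begin{proof}
An even endomorphism has an eigenvalue on a weight space, so it is a scalar.
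It now suffices to find a nonzero subspace $P$ that has a single parity and is
preserved by all endomorphisms, for then an odd endomorphism kills $P$ and is
zero.

In type I, we have $(\g_{\pm1})^n=0$ in $U(\g)$ for large $n$. By
Lemma~\ref{lem:top}, $P=S^{\g_1}$ is a simple module over the purely even
algebra $\g_0$, so it has a single parity.

In type II, the element
$z=\operatorname{diag}(I_n,-I_n)\in\h\cap\mathfrak{sp}_{2n}$ has eigenvalues
$0,\pm2$ on $\g_\ev$ and $\pm1$ on $\g_\od$. Its eigenvalues on $U(\g)_\od$
are therefore odd, so $U^0$ is purely even. Take $P=S^\lambda=U^0v$, where
$v\in S^\lambda$ is nonzero and homogeneous.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $r\geq1$, and let $V$ be a simple $\g^{\oplus r}$-module that is
Harish-Chandra with respect to $\h^{\oplus r}$. Then
$V\cong V_1\otimes\dots\otimes V_r$ for some simple Harish-Chandra
$\g$-modules $V_i$.
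\end{theorem}

\begin{proof}
We use induction on $r$. For $r>1$, write $\g^{\oplus r}=\fb\oplus\g$, and let
$\g$, $\h$ and $U^0$ refer to the last summand. Choose a nonzero homogeneous
$\h^{\oplus r}$-weight vector $v$ for which the finite number $\dim U^0v$ is
minimal. Let $\lambda$ be its $\h$-weight and put $S=U(\g)v$. The subalgebra
$\h^{\oplus(r-1)}\subset\fb$ acts on $S$ by scalars, so $S$ is a
Harish-Chandra $\g$-module.

Let $S'\subseteq S$ be a nonzero submodule. Then $V=U(\fb)S'$, so $\lambda$ is
a weight of $S'$. Thus $S'$ contains a nonzero homogeneous vector
$v'\in S^\lambda=U^0v$. Minimality gives $U^0v'=U^0v$, whence $S'=S$. So $S$
is simple.

Let $H=\Hom_\g(S,V)$, with $\fb$ acting by composition. Since $V=U(\fb)S$ is a
sum of homomorphic images of the simple module $S$, we have
$V=\bigoplus_j\varphi_j(S)$ for some nonzero homogeneous $\varphi_j\in H$. As
$S$ is cyclic and $\End_\g S=\kc$, the $\varphi_j$ form a basis of $H$. Hence
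the homomorphism of $(\fb\oplus\g)$-modules
\[
H\otimes S\to V,\qquad\varphi\otimes s\mapsto\varphi(s),
\]
is bijective. The $\fb$-module $H$ is simple because $V$ is, and it is
Harish-Chandra because $\varphi\mapsto\varphi(v)$ embeds it in the
$\lambda$-eigenspace of $\h$ in $V$. Apply the induction hypothesis to $H$.
\end{proof}

\section{Parabolic induction}\label{sec:parabolic}

This section proves Theorem~\ref{thm:main}(i).

\begin{definition}[Triangular decompositions and cuspidal modules]
A homomorphism $l\colon\cQ\to\Z$ grades $\cG$, with $\g^\alpha\otimes A$ in
degree $l(\alpha)$ and $\h\otimes A$ in degree $0$. We call
$\cG=\cG_l^-\oplus\cG_l^0\oplus\cG_l^+$ a \emph{triangular decomposition} and
$\cG_l^0$ a \emph{Levi factor}. The choice $l=0$ is allowed.

Let $\cL=\fl\otimes A$ be a Levi factor, with set of roots
$\Phi\subseteq\Delta$. Any $l\colon\cQ\to\Z$ grades $\cL$ in the same way, and
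we write $L_l(W)$ for the corresponding $\cL$-module $L(W)$. A simple
Harish-Chandra $\cL$-module is \emph{cuspidal} if it is not isomorphic to any
$L_l(W)$ with $W$ simple and $l|_\Phi\neq0$.
\end{definition}

This agrees with the definitions in \cite{CFR21}. Indeed, a homomorphism
$\Z\Phi\to\Z$ has a positive multiple that extends to $\cQ$. Also, a simple
weight $\cL_l^0$-module $W$ has no weight in common with $\cL_l^-M(W)$, so
$L_l(W)$ is the unique simple quotient of $M(W)$.

The support of a simple weight module lies in one coset $\lambda+\cQ$. We say
that $l$ is \emph{bounded above} on the support if the function
$\mu\mapsto l(\mu-\lambda)$ is.

\begin{lemma}\label{lem:criterion}
For a simple weight $\cL$-module $V$ and a homomorphism $l\colon\cQ\to\Z$, the
following are equivalent:
\begin{enumerate}
\item $V\cong L_l(W)$ for a simple $\cL_l^0$-module $W$;
\item $V^{\cL_l^+}\neq0$;
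\item $l$ is bounded above on $\Supp V$.
\end{enumerate}
When they hold, one can take $W=V^{\cL_l^+}$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). If $v\neq0$ is a homogeneous weight vector killed by
$\cL_l^+$, then $V=U(\cL_l^-)U(\cL_l^0)v$, which gives (3). Under (3), a
nonzero weight space on which $l$ is maximal is killed by $\cL_l^+$ and meets
$\cL_l^-V$ trivially, so Lemma~\ref{lem:top} applies.
\end{proof}

We use Farkas' lemma in the following form: a finitely generated convex cone
in a finite-dimensional rational vector space is either the whole space, or is
contained in $\{l\leq0\}$ for a nonzero linear form $l$.

\begin{proposition}\label{prop:cuspidal}
Let $W$ be a cuspidal $\cL$-module killed by $\fl\otimes I$, where
$I\subseteq A$ is an ideal of finite codimension. Then $W$ is bounded, and the
roots of $\fl_\ev$ span $\Q\Phi$.
\end{proposition}

\begin{proof}
Choose a basis of $\fl\otimes A/I$ consisting of homogeneous weight vectors.
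Let $x_1,\dots,x_s$ be the even basis vectors of nonzero weight that act
injectively on $W$. Let $\alpha_1,\dots,\alpha_s$ be their weights, and put
$C=\sum_i\Z_{\geq0}\alpha_i$.

Every other even basis vector acts locally finitely: this follows from
Lemma~\ref{lem:simple}(2) if its weight is nonzero, and from the finite
dimension of the weight spaces otherwise. An odd basis vector occurs at most
once in a PBW monomial. So the PBW monomials that involve no $x_i$, applied to
a fixed homogeneous weight vector $w\neq0$, span a finite-dimensional space
$E$. Ordering the basis with $x_1,\dots,x_s$ first, we obtain
\[
W=\sum_{n_1,\dots,n_s\geq0}x_1^{n_1}\cdots x_s^{n_s}E,
\qquad\text{so}\qquad\Supp W\subseteq\Supp E+C.
\]
Consequently, any $l$ with $l(\alpha_i)\leq0$ for all $i$ is bounded above on
$\Supp W$. Since $W$ is cuspidal, Lemma~\ref{lem:criterion} forces
$l|_\Phi=0$. By Farkas' lemma,
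\[
\sum_i\Q_{\geq0}\alpha_i=\Q\Phi.
\]
This proves the second assertion. It also gives $-m\alpha_i\in C$ for some
$m\geq1$, so that $-\alpha_i=-m\alpha_i+(m-1)\alpha_i\in C$. Thus $C$ is a
subgroup of finite index in $\Z\Phi$.

The $x_i$ are injective, so $\dim W^\mu\leq\dim W^{\mu+\gamma}$ for all
$\gamma\in C$. As $C$ is a group, $\dim W^\mu$ is constant on each coset of
$C$. The support of $W$ lies in one coset of $\Z\Phi$, hence in finitely many
cosets of $C$, and so $W$ is bounded.
\end{proof}

\begin{corollary}\label{cor:semisimple}
If $\cG$ has a cuspidal module, then $\g_\ev$ is semisimple.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cofinite} and Proposition~\ref{prop:cuspidal}, the roots of
$\g_\ev$ span $\Q\Delta$. So all roots vanish on the center of $\g_\ev$. This
center is then central in $\g$, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
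Among all $l\colon\cQ\to\Z$ with $V^{\cG_l^+}\neq0$, of which $l=0$ is one,
choose one that vanishes on as few roots as possible. Put $\cL=\cG_l^0$ and
$W=V^{\cG_l^+}$. By Lemma~\ref{lem:criterion}, $W$ is a simple $\cL$-module
and $V\cong L_l(W)$.

Suppose that $W$ is not cuspidal. Then $W^{\cL_{l'}^+}\neq0$ for some $l'$
that is nonzero on a root of $\cL$. Put $l''=nl+l'$, where $n>|l'(\alpha)|$
for all $\alpha\in\Delta$. Then
\[
\cG_{l''}^+=\cG_l^+\oplus\cL_{l'}^+,\qquad
\cG_{l''}^0=\cL_{l'}^0\subsetneq\cL.
\]
Hence $V^{\cG_{l''}^+}=W^{\cL_{l'}^+}\neq0$, contrary to the choice of $l$. So
$W$ is cuspidal. It is bounded by Proposition~\ref{prop:cuspidal}, applied
with the ideal $I=\Ann_AV$ of Lemma~\ref{lem:cofinite}.
\end{proof}

\begin{remark}
This Levi factor depends only on $V$. The $x_i$ of
Proposition~\ref{prop:cuspidal} are injective on $W$, hence on $V$ by
Lemma~\ref{lem:simple}(2), so $\Supp V+C=\Supp V$. On the other hand, $l$ is
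bounded above on $\Supp V$. Thus the roots of $\cL$ are exactly the
$\alpha\in\Delta$ for which the $\alpha$-strings in $\Supp V$ are unbounded in
both directions. This is the Levi factor described in
\cite[Lemma 3.6 and Theorem 3.12]{CFR21}.
\end{remark}

\section{Bounded modules}\label{sec:bounded}

This section proves Theorem~\ref{thm:main}(ii). Boundedness is used only once,
to turn a locally nilpotent operator into a nilpotent one. The following
classical fact (see \cite[\S3.3]{Dix96}) then applies.

\begin{lemma}\label{lem:derivation}
A derivation $\partial$ of a commutative unital $\kc$-algebra $R$ preserves
the nilradical of $R$.
\end{lemma}

\begin{proof}
If $u^m=0$, then $0=\partial^m(u^m)\equiv m!\,(\partial u)^m\pmod{uR}$, so
$(\partial u)^{m^2}=0$.
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $\g_\ev$ be semisimple and let $V$ be a simple bounded $\cG$-module. Then
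the finite-dimensional algebra $B=A/\Ann_AV$ is reduced.
\end{proposition}

\begin{proof}
We must show that an ideal $N\subseteq B$ with $N^2=0$ is zero. The ideal
$\g\otimes N$ of $\g\otimes B$ is abelian, so $\g_\ev\otimes N$ generates a
commutative unital algebra $R$ of operators on $V$. Let $\fn$ be the
nilradical of $R$. The Lie algebra $\g_\ev$ acts on $R$ by commutators, which
are derivations, so Lemma~\ref{lem:derivation} gives
\begin{equation}\label{eq:nil}
[\g_\ev,\kc+\fn]\subseteq\fn.
\end{equation}

Fix $b\in N$. For $h\in\h$, the operator $h\otimes b$ preserves every weight
space, so it has an eigenvalue $c$. Since $(\ad(h\otimes b))^2=0$, the
operator $h\otimes b-c$ is locally nilpotent by Lemma~\ref{lem:simple}(2). If
$D$ bounds the dimensions of the weight spaces, then $(h\otimes b-c)^D=0$ on
each of them, and hence on $V$. Thus the subspace
\[
\{x\in\g_\ev\mid x\otimes b\text{ acts as an element of }\kc+\fn\}
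\]
contains $\h$. By \eqref{eq:nil} it is an ideal of $\g_\ev$, so it equals
$\g_\ev$. Since $\g_\ev=[\g_\ev,\g_\ev]$, a second use of \eqref{eq:nil} shows
that $\g_\ev\otimes b$ acts by elements of $\fn$.

The odd elements of $\g\otimes N$ have square zero on $V$. So a homogeneous
basis of $\g\otimes N$ acts by finitely many nilpotent operators that commute
up to sign. Such operators have a nonzero common kernel. By
Lemma~\ref{lem:simple}(1), $\g\otimes N$ kills $V$, which means that $N=0$.
\end{proof}

\begin{definition}[Evaluation modules]
Let $\chi_1,\dots,\chi_r\colon A\to\kc$ be distinct homomorphisms of unital
algebras, and let $V_1,\dots,V_r$ be $\g$-modules. The pullback of the
$\g^{\oplus r}$-module $V_1\otimes\dots\otimes V_r$ along the map
$\cG\to\g^{\oplus r}$, $x\otimes a\mapsto(\chi_1(a)x,\dots,\chi_r(a)x)$, is an
\emph{evaluation module} at the maximal ideals $\ker\chi_i$. For $r=0$ we mean
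a one-dimensional trivial module.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\g_\ev$ be semisimple and let $V$ be a nontrivial simple bounded
$\cG$-module. By Proposition~\ref{prop:reduced}, $A/\Ann_AV\cong\kc^r$ for
some $r\geq1$. So $\cG$ acts through a map $\cG\to\g^{\oplus r}$ as in the
definition. The abelian algebra $\h^{\oplus r}$ has a homogeneous common
eigenvector in any nonzero $V^\lambda$, and this vector generates $V$. Hence
$V$ is a weight module for $\h^{\oplus r}$. Each of its weight spaces lies in
some $V^\mu$, so it is finite-dimensional. By Theorem~\ref{thm:tensor}, $V$ is
an evaluation module. The last assertion of (ii) is
Corollary~\ref{cor:semisimple}.
\end{proof}

When $\g$ is a simple Lie algebra, at most one tensor factor of a simple
bounded module is infinite-dimensional \cite{BLL15}. The following example
shows that the super analogue, stated for cuspidal modules in
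\cite[Proposition 4.5]{CFR21}, does not hold.

\begin{example}\label{ex:three}
Let $\g=D(2,1;a)$ and $A=\kc[t]$. Then $\g_\ev=\mathfrak{sl}_2^{\oplus3}$, and
its roots generate a subgroup $\cQ_\ev$ of finite index in $\cQ$. Let $P$ be
the simple $\mathfrak{sl}_2$-module $u^{1/2}\kc[u^{\pm1}]$, with the action of
$\partial_u$, $u\partial_u$ and $u^2\partial_u$. Let $P_i$ be $P$ regarded as
a $\g_\ev$-module through the $i$-th summand. Choose a simple quotient $V_i$
of the cyclic module $U(\g)\otimes_{U(\g_\ev)}P_i$. It contains $P_i$, so it
is infinite-dimensional, and as an $\h$-module it is a quotient of
$\bigwedge(\g_\od)\otimes P_i$.

The evaluation module $V=V_1\otimes V_2\otimes V_3$ at three distinct points
is simple, by Lemma~\ref{lem:schur} and the density theorem. The weight spaces
of $X=P_1\otimes P_2\otimes P_3$ are one-dimensional, and its support is a
full coset of $\cQ_\ev$. As an $\h$-module, $V$ is a quotient of
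$\bigwedge(\g_\od)^{\otimes3}\otimes X$, so $V$ is bounded. Since $V$ contains
$X$, no nonzero $l$ is bounded above on $\Supp V$, so $V$ is cuspidal.
\end{example}

\section{Affine Kac-Moody Lie superalgebras of type I}\label{sec:affine}

Let $\g$ be of type I, with its even nondegenerate invariant form
$(\cdot,\cdot)$. Let $\gh=\g\otimes\kc[t^{\pm1}]\oplus\kc c\oplus\kc d$, where
$c$ is central, $[d,x\otimes t^n]=nx\otimes t^n$, and
\[
[x\otimes t^m,y\otimes t^n]=[x,y]\otimes t^{m+n}+m\delta_{m,-n}(x,y)c.
\]
Weights now refer to $\h\oplus\kc c\oplus\kc d$, and $\delta$ is the weight of
$\h\otimes t$. We have a $\Z$-grading $\gh=\gh_{-1}\oplus\gh_0\oplus\gh_1$
with $\gh_{\pm1}=\g_{\pm1}\otimes\kc[t^{\pm1}]$. For this grading, $M(S)$ is
the \emph{Kac module} of a $\gh_0$-module $S$.

The next proof uses the classical identification of exterior powers with
alternating polynomials, familiar from the boson--fermion correspondence.
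Symmetric polynomials are also applied to enveloping algebras of loop algebras
in \cite{PS26}.

\begin{lemma}\label{lem:nilpotent}
If $V$ is a bounded $\gh$-module, then $(\gh_{\pm1})^nV=0$ for some $n$.
\end{lemma}

\begin{proof}
Let $D$ bound the dimensions of the weight spaces, and choose $m$ with
$2^m>D(m+1)(m^2+1)$. Let $x$ be a root vector in $\g_1$ or $\g_{-1}$, with
root $\alpha$. The elements $x_j=x\otimes t^j$ generate an exterior algebra in
$U(\gh)$.

Suppose that $x_1\cdots x_mv\neq0$ for some $v\in V^\lambda$. Every nonzero
left ideal of $\bigwedge(x_1,\dots,x_m)$ contains $x_1\cdots x_m$, so
$\bigwedge(x_1,\dots,x_m)v$ has dimension $2^m$. But its weights have the form
$\lambda+i\alpha+j\delta$ with $0\leq i\leq m$ and $0\leq j\leq m^2$, contrary
to the choice of $m$. Hence $x_1\cdots x_m$ kills $V$.

Identify the span of all products $x_{n_1}\cdots x_{n_m}$ with the space of
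alternating Laurent polynomials in $t_1,\dots,t_m$, by
$x_{n_1}\cdots x_{n_m}\mapsto\det(t_i^{n_j})$. If $h\in\h$ and $\alpha(h)=1$,
then $\ad(h\otimes t^k)$ becomes multiplication by $t_1^k+\dots+t_m^k$. These
power sums, for $k\in\Z$, generate the algebra of symmetric Laurent
polynomials. Every alternating Laurent polynomial is a symmetric multiple of
the Vandermonde determinant $\det(t_i^j)$, which corresponds to
$x_1\cdots x_m$. Since the annihilator of $V$ in $U(\gh)$ is stable under
$\ad(h\otimes t^k)$, all products $x_{n_1}\cdots x_{n_m}$ kill $V$.

Now let $x$ run over a basis of root vectors of $\g_{\pm1}$. The elements of
$\gh_{\pm1}$ anticommute, so the pigeonhole principle gives the result with
$n=m\dim\g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Combine Lemmas~\ref{lem:nilpotent} and~\ref{lem:top}. The module $S$ is
bounded because it is contained in $V$.
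\end{proof}

Finally, we show that not every simple bounded $\gh_0$-module arises in this
way. The construction is an affine variant of \cite[Example 3.14]{CFR21}.

\begin{example}\label{ex:kac}
Suppose that $\g_0$ has a character $\chi\neq0$, as it does for
$\g=\mathfrak{sl}(2|1)$. Make $S=\kc[u^{\pm1}]$ a $\gh_0$-module as follows:
$c$ acts by zero, $d$ acts by $u\partial_u$, and for $g\in\g_0$ the element
$g\otimes t^n$ acts by $\chi(g)u^n$ if $n=\pm1$ and by zero otherwise. Then
$S$ is simple and has one-dimensional weight spaces.

Since $[\g_1,\g_{-1}]=\g_0$, there are root vectors $x\in\g_1$ and
$y\in\g_{-1}$ with $\chi([x,y])=1$. Any nonzero quotient of $M(S)$ contains
$S$. In such a quotient, the vectors $v_n=(y\otimes t^n)u^{-n}$, $n\geq0$, all
have the same weight, and
\[
(x\otimes t^{-m-1})v_n=0\quad(n<m),\qquad
(x\otimes t^{-m-1})v_m=u^{-m-1}\neq0.
\]
So the $v_n$ are linearly independent, and no nonzero quotient of the Kac
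module of $S$ is Harish-Chandra.
\end{example}

\end{document}
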